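\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Spherical designs and the pole of Epstein's zeta function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulangeon's theorem that a lattice whose layers are all spherical $4$-designs is a strict local minimizer of the Epstein zeta function for $s>\frac n2$. The proof also covers the assertions of that theorem on the range $0<s<\frac n2$ and on the height of flat tori. It uses no harmonic polynomials and no exponential chart, and it evaluates no integral over the sphere. These are replaced by the fact that the residue at $s=\frac n2$ is the same for all lattices of covolume $1$.
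\end{abstract}

\maketitle

\section*{Introduction.}

Let $du$ be the rotation invariant probability measure on the unit sphere $\Sph^{n-1}$ of $\R^n$. Following \cite{DGS}, a nonempty finite set $X\subset\Sph^{n-1}$ is called a \textit{$t$-design} when
\begin{equation}\label{design}
\frac1{|X|}\sum_{u\in X}f(u)=\int_{\Sph^{n-1}}f(u)\,du
\end{equation}
for every polynomial $f$ of degree at most $t$. The nonzero vectors of a lattice, sorted by length, fall into finite sets called \textit{layers}. A layer is said to be a $t$-design if it becomes one after rescaling to the unit sphere. Venkov \cite{V} showed that a lattice whose first layer is a $4$-design gives a locally densest lattice packing. When every layer is a $4$-design, there is a corresponding result for the Epstein zeta function
\[
\zeta(L,s)=\sum_{x\in L\setminus\{0\}}\|x\|^{-2s}\qquad(\Re s>\tfrac n2),
\]
which is continued meromorphically to $\C$.

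Write $\mathcal L_n^\circ$ for the space of lattices of covolume $1$ in $\R^n$. A lattice is \textit{$\zeta$-extreme at $s$} if it is a strict local minimizer of $\zeta(\cdot,s)$ on $\mathcal L_n^\circ$, strictness being understood up to isometry. The \textit{height} $h$ of a flat torus is the derivative at $0$ of its spectral zeta function. If $L^*$ is the dual of $L$, the spectral zeta function of $\R^n/L^*$ is $(2\pi)^{-2s}\zeta(L,s)$. Since $\zeta(L,0)=-1$, this gives
\begin{equation}\label{height}
h(\R^n/L^*)=\zeta'(L,0)+2\log 2\pi .
\end{equation}

The lattices that are $\zeta$-extreme for all large $s$ were characterized by Delone and Ryshkov \cite{DR}. Sarnak and Str\"ombergsson \cite{SS} treated $\mathbb D_4$, $\mathbb E_8$ and the Leech lattice for all $s>0$, and also for the height. Their starting point is that a large automorphism group makes the first terms of the Taylor expansion rotation invariant. (The last two lattices are now known to be global minimizers \cite{CKMRV}; for dimension $4$ see \cite{LW}.) Coulangeon replaced the hypothesis on the group by one on the layers.

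\begin{theor}[Coulangeon {\cite[Theorem 1]{C}}]\label{mt}
Suppose that every layer of $L\in\mathcal L_n^\circ$ is a $4$-design. Then:
\begin{enumerate}
\item[(a)] $L$ is $\zeta$-extreme at every $s>\frac n2$.
\item[(b)] Among flat tori of dimension $n$ and volume $1$, the height has a strict local minimum at $\R^n/L^*$.
\item[(c)] If in addition $\zeta(L,\cdot)$ is negative on $(0,\frac n2)$, then $L$ is $\zeta$-extreme at every $s>0$ other than $\frac n2$.
\end{enumerate}
\end{theor}

Besides the three lattices above, the hypothesis holds for the Barnes--Wall lattices of dimension at least $8$ and for many extremal modular lattices; see \cite[Section 3]{C}.

The proof in \cite{C} calculates the Hessian of $\zeta(\cdot,s)$ in an exponential chart. The Hessian is a difference of two positive terms, and to compare them one evaluates both. This requires the second moments of a layer and the fourth moment formula
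\begin{equation}\label{old}
\frac1{|X|}\sum_{u\in X}(u'Ku)^2=\frac{(\Tr K)^2+2\Tr K^2}{n(n+2)}
\end{equation}
for a $4$-design $X$ and a symmetric matrix $K$. Formula \eqref{old} is obtained from Venkov's characterization of designs, the harmonic decomposition of a quartic and two applications of the Laplacian. The later treatments of the zeta function or the Gaussian energy in \cite{CS} and \cite{HMTVZ} also go through \eqref{old}. Pache \cite{P}, in a more general setting, leaves the two averages unevaluated and obtains extremality beyond a threshold that depends on the ambient space. Related criteria are due to Gruber \cite{G} and, for stationary points of the height, to Coulangeon and Lazzarini \cite{CL}.

We keep from \cite{SS} and \cite{C} the plan of expanding to second order, and from \cite{C} the idea of averaging over each layer. Our contribution is the observation that nothing then remains to be calculated. The binomial expansion of the zeta function involves two unknown averages. \textit{The residue at $s=\frac n2$ does not change with the lattice, and this eliminates one of them.} The other is the mean of a square, so its sign is known. We have not found this argument in the literature. Apart from calculus and the definition \eqref{design}, it needs only the classical continuation of $\zeta(L,s)$, without which (b) and (c) cannot be stated.

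Section \ref{basics} sets up the coordinates and recalls this continuation, with its proof. Theorem \ref{mt} is proved in Section \ref{proof}. Section \ref{mtheta} applies the same argument to theta functions, and Section \ref{fr} records some by-products, among them a neighbourhood of $L$ that does not depend on $s$.

\subsection*{Notation}
A prime on a matrix or a column vector means transposition, and $A[x]=x'Ax$. The space $S_n(\R)$ of real symmetric matrices carries the norm $\|H\|=\max_{u\in\Sph^{n-1}}|H[u]|$. The positive definite matrices form an open subset $\mathcal P_n$, and those of determinant $1$ form $\mathcal P_n^\circ$. In a sum marked $\sum'$ the zero vector is left out. All $O$-estimates are for $\|H\|\le\frac12$.

\section{Basics.}\label{basics}

\subsection{Lattices and quadratic forms.}
Fix $L\in\mathcal L_n^\circ$, and put $L_A=A^{1/2}L$ for $A\in\mathcal P_n$. The lattices of $\mathcal L_n^\circ$ near $L$ are the $gL$ with $g\in\mathrm{SL}_n(\R)$ near $I$, and $gL$ is isometric to $L_{g'g}$. An isometry invariant function $f$ therefore has a strict local minimum at $L$ as soon as $f(L_A)>f(L)$ for all $A\ne I$ near $I$ in $\mathcal P_n^\circ$. Likewise, the flat tori of volume $1$ near $\R^n/L^*$ are isometric to the tori $\R^n/(L_A)^*$ with $A\in\mathcal P_n^\circ$ near $I$.

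\subsection{Epstein's zeta function.}
We remove the pole by setting
\[
F(A,s)=(s-\tfrac n2)\,\zeta(L_A,s)=(s-\tfrac n2)\sideset{}{'}\sum_{x\in L}A[x]^{-s}\qquad(\Re s>\tfrac n2).
\]
The following facts hold for every $L\in\mathcal L_n^\circ$. They go back to Epstein \cite{E}, and the method is Riemann's.

\begin{proposition}\label{epstein}
The function $F$ extends to a smooth function on $\mathcal P_n\times\C$. It is entire in $s$, and so are its partial derivatives with respect to $A$. For all $A\in\mathcal P_n^\circ$,
\begin{equation}\label{values}
F(A,0)=\frac n2,\qquad F(A,\tfrac n2)=\frac{\pi^{n/2}}{\Gamma(n/2)} .
\end{equation}
\end{proposition}

\begin{proof}
For $\Re s>\frac n2$ we have $\pi^{-s}\Gamma(s)\zeta(L_A,s)=\int_0^\infty\sum'_{x\in L}e^{-\pi yA[x]}\,y^{s-1}dy$. Put $d=(\det A)^{-1/2}$. On $0<y<1$, insert the Poisson formula
\[
\sum_{x\in L}e^{-\pi yA[x]}=d\,y^{-n/2}\sum_{x\in L^*}e^{-\pi A^{-1}[x]/y}
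\]
and replace $y$ by $1/y$. The result is
\[
\frac{\Gamma(s)}{\pi^s}\,\zeta(L_A,s)=\frac d{s-\frac n2}-\frac1s
+\int_1^\infty\Bigl(y^s\sideset{}{'}\sum_{x\in L}e^{-\pi yA[x]}
+d\,y^{\frac n2-s}\sideset{}{'}\sum_{x\in L^*}e^{-\pi yA^{-1}[x]}\Bigr)\frac{dy}y .
\]
The integrand and all its derivatives in $(A,s)$ decay exponentially in $y$, locally uniformly on $\mathcal P_n\times\C$. All the assertions follow on multiplying by the entire function $(s-\frac n2)\pi^s/\Gamma(s)=s(s-\frac n2)\pi^s/\Gamma(s+1)$.
\end{proof}

\subsection{Spherical designs.}\label{designs}
For $H\in S_n(\R)$ define
\[
a(H)=\int_{\Sph^{n-1}}H[u]\,du,\qquad b(H)=\int_{\Sph^{n-1}}H[u]^2\,du .
\]
By the definition \eqref{design}, these are also the means of $H[u]$ and $H[u]^2$ over any $4$-design. We shall not need their values. The quadratic form $b$ is positive definite, because $H[u]$ vanishes identically only for $H=0$. Hence there is a constant $c>0$ with
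\begin{equation}\label{pos}
b(H)\ge c\,\|H\|^2 .
\end{equation}

\section{Proof of Theorem \ref{mt}.}\label{proof}

\noindent\textit{Step 1: the binomial expansion.}
Let $H\in S_n(\R)$. For $x\neq0$ and $u=x/\|x\|$ we have $(I+H)[x]=\|x\|^2(1+H[u])$, and so
\[
(I+H)[x]^{-s}=\|x\|^{-2s}\Bigl(1-sH[u]+\frac{s(s+1)}2H[u]^2+O(\|H\|^3)\Bigr),
\]
with a constant independent of $x$. For $\Re s>\frac n2$, sum this over $L\setminus\{0\}$ one layer at a time. Every layer being a $4$-design, we get
\begin{equation}\label{expand}
F(I+H,s)=F(I,s)\Bigl(1-s\,a(H)+\frac{s(s+1)}2\,b(H)\Bigr)+O(\|H\|^3).
\end{equation}
This identifies the Taylor coefficients of order at most $2$ of $F(\cdot,s)$ at $I$. By Proposition \ref{epstein} the coefficients on both sides are entire in $s$, so they agree for all $s$. Since $F$ is smooth, Taylor's theorem shows that \eqref{expand} holds for all $s\in\C$, uniformly on compact sets.

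\medskip
\noindent\textit{Step 2: the residue.}
From now on let $\det(I+H)=1$. Take $s=\frac n2$ in \eqref{expand}. By \eqref{values} we have $F(I+H,\frac n2)=F(I,\frac n2)\neq0$, which forces
\begin{equation}\label{key}
a(H)=\tfrac12\bigl(\tfrac n2+1\bigr)\,b(H)+O(\|H\|^3).
\end{equation}
Substituting this back into \eqref{expand}, we obtain
\begin{equation}\label{diff}
F(I+H,s)-F(I,s)=\tfrac12\,s\bigl(s-\tfrac n2\bigr)F(I,s)\,b(H)+O(\|H\|^3).
\end{equation}

\medskip
\noindent\textit{Step 3: the sign.}
By \eqref{values}, the left side of \eqref{diff} vanishes at $s=0$ and at $s=\frac n2$. Its quotient by $s(s-\frac n2)$ is thus an entire function $D(H,s)$ of $s$, and
\begin{equation}\label{final}
D(H,s)=\frac{\zeta(L_{I+H},s)-\zeta(L,s)}s=\tfrac12\,F(I,s)\,b(H)+O(\|H\|^3).
\end{equation}
Indeed, \eqref{diff} gives this estimate uniformly on any circle $|s|=R>\frac n2$, and the maximum principle extends it to the disc $|s|\le R$.

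By \eqref{pos} and \eqref{final}, if $s$ is real and $F(I,s)>0$, then $D(H,s)>0$ for all small $H\ne0$. For $s>0$, $s\neq\frac n2$, this says that $L$ is $\zeta$-extreme at $s$. Now $F(I,s)=(s-\frac n2)\zeta(L,s)$ is positive when $s>\frac n2$, and also when $0<s<\frac n2$ and $\zeta(L,s)<0$. This proves (a) and (c). Finally $F(I,0)=\frac n2>0$, and by \eqref{height}
\[
D(H,0)=\zeta'(L_{I+H},0)-\zeta'(L,0)=h\bigl(\R^n/(L_{I+H})^*\bigr)-h(\R^n/L^*).
\]
This proves (b). \qed

\section{Minima of theta functions.}\label{mtheta}

Relation \eqref{key} does not involve $s$, so it can be reused for other lattice sums. As an example, take $\Theta_L(iy)=\sum_{x\in L}e^{-\pi y\|x\|^2}$. The next result is derived in \cite{C} by Mellin inversion, which is not needed here.

\begin{proposition}[Coulangeon {\cite[Section 4]{C}}]
Let $L$ be as in Theorem \ref{mt}, and let $m$ be the least squared length of a nonzero vector of $L$. If $\pi ym>\frac n2+1$, then $L$ is a strict local minimizer of $M\mapsto\Theta_M(iy)$ on $\mathcal L_n^\circ$.
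\end{proposition}

\begin{proof}
For $x\neq0$ put $r_x=\pi y\|x\|^2$ and $u=x/\|x\|$. Then
\[
e^{-\pi y(I+H)[x]}=e^{-r_x}\bigl(1-r_xH[u]+\tfrac12r_x^2H[u]^2\bigr)+O\bigl(r_x^3e^{-r_x/2}\|H\|^3\bigr).
\]
When $\det(I+H)=1$, summing over the layers and using \eqref{key} gives
\[
\Theta_{L_{I+H}}(iy)-\Theta_L(iy)=\tfrac12\,b(H)\sideset{}{'}\sum_{x\in L}r_x\bigl(r_x-\tfrac n2-1\bigr)e^{-r_x}+O(\|H\|^3).
\]
By hypothesis $r_x>\frac n2+1$ for all $x\neq 0$ in $L$, and \eqref{pos} completes the proof.
\end{proof}

\section{Final remarks.}\label{fr}

These remarks are not used in the proofs above. Throughout, $\det(I+H)=1$.

\begin{enumerate}
\item \textit{One neighbourhood of $L$ serves for all the values of $s$ in} (a), \textit{and likewise in} (c). The estimate \eqref{final} is uniform on $[0,n]$. The function $F(I,s)$ has a positive minimum on $[\frac n2,n]$, and on $[0,n]$ under the hypothesis of (c). This settles $s\le n$. Next, for any layer rescaled to $X\subset\Sph^{n-1}$, the binomial expansion and \eqref{key} give
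\[
\frac1{|X|}\sum_{u\in X}(1+H[u])^{-n}=1+\frac{n^2}4\,b(H)+O(\|H\|^3),
\]
with a constant independent of the layer. For small $H\ne0$ all these means therefore exceed $1$. By Jensen's inequality they still do when the exponent $-n$ is replaced by $-s$ with $s\ge n$. Summing over the layers gives $\zeta(L_{I+H},s)>\zeta(L,s)$ for all $s\ge n$.

\item Relation \eqref{key} has an elementary meaning, with no reference to a lattice. The ellipsoid $(I+H)[x]\le1$ has the same volume as the unit ball. In polar coordinates this reads $\int_{\Sph^{n-1}}(1+H[u])^{-n/2}du=1$, and \eqref{key} is the expansion of that identity to second order.

\item The explicit constants can be recovered afterwards. By symmetry $a(H)=\frac1n\Tr H$. Take $I+H=e^{tK}$ with $K\in S_n(\R)$ and $\Tr K=0$, and compare the terms in $t^2$ in \eqref{key}. This gives $b(K)=\frac2{n(n+2)}\Tr K^2$, which is the case of \eqref{old} used in \cite{C}. Then \eqref{final} becomes the expansion found there,
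\[
\zeta(L_{e^K},s)=\zeta(L,s)\Bigl(1+\frac{s(s-\frac n2)}{n(n+2)}\Tr K^2\Bigr)+O(\|K\|^3).
\]
Up to normalization, $s(s-\frac n2)$ is the well-known eigenvalue of $\zeta(\cdot,s)$ for the Laplace operator on the space of lattices (compare \cite{SS}). In the proof above, its two roots appear as two points at which $F(A,s)$ does not depend on $A\in\mathcal P_n^\circ$.
\end{enumerate}

\end{document}
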